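# Existence and stability of helicoidal scroll vortices in three-dimensional reaction-diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that helicoidal scroll vortices are exact solutions of reaction-diffusion equations in unbounded space. If a straight scroll emits a stable wave train, helices branch from it at every nondegenerate edge of its band of unstable wavenumbers, and two explicit coefficients decide their spectral stability at onset. Near the resonance of meander with translation we reduce all hypotheses to properties of the planar medium. There helices exist even where the spiral is stable and the line tension is positive. For nearly equal diffusion coefficients we obtain the dispersion relation across the whole unstable band, and a planar criterion for stable helices with any prescribed number of turns.

---

Rotating spirals organize the dynamics of many excitable and oscillatory media, among them chemical reactions, catalytic surfaces and heart muscle [1]. In a thick sample a spiral extends into a scroll, which turns around a vortex filament. Instabilities of this filament are a possible route to cardiac fibrillation [2].

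A weakly bent filament moves as a line under tension [3], and it is unstable if the tension is negative [4]. Aranson and Mitkov [5] found a second instability, which acts at positive tension and survives where the planar spiral does not meander. They described it by a phenomenological equation for long waves, and their simulations ended in stable helices. Henry and Hakim [6] computed the full spectrum and the saturated states for one model. Henry [7] related the instability to the resonance of meander with translation [8] by means of a fitted model. Qu, Xie and Garfinkel [9] showed that it requires unequal diffusion coefficients. Reduced nonlinear equations have been developed for twisted and for buckled filaments [10].

To our knowledge, it has not been proved that the reaction-diffusion equations themselves have these helices as solutions. The center-manifold theory of spirals [11] requires a spectral gap, and a spiral that emits waves has none. Sandstede and Scheel [12] showed that exponential weights restore the gap in the linear problem, and that such spirals persist when parameters change. The nonlinear terms, however, do not act in the weighted spaces. Moreover, a helix rotates at a shifted frequency and so emits a shifted wavelength, which prevents it from being a uniformly small perturbation of the straight scroll.

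In this Letter we overcome this difficulty by treating a radial stretching of space as an additional unknown. We construct the helices (result A) and determine their spectral stability (result B). We then derive the three-dimensional hypotheses of these two results from planar ones (results C and D). This gives the scenario of Ref. [5] without any model equation for the filament.

We consider the two-component system
$$\partial_t u=D\nabla^2u+f(u),\qquad D=\mathrm{diag}(1,\delta),\quad \delta>0, \tag{1}$$
with arbitrary smooth kinetics $f$. Let $U(r,\theta-\omega t)$, with $\omega\neq0$, be a bounded planar solution. The linearization in the rotating frame is
$$L=D\nabla_\perp^2+\omega\partial_\theta+f'(U). \tag{2}$$
Symmetry gives $L\partial_\theta U=0$ and $LT=i\omega T$, where $T=(\partial_{x_1}+i\partial_{x_2})U$.

For $\eta\ge0$, let $Y_\eta$ consist of the functions $v$ for which $e^{-\eta\sqrt{1+r^2}}v$ has finite Hölder norm $C^{1/2}$. Let $X_\eta$ be defined in the same way with $C^{5/2}$ and the additional condition $\partial_\theta v\in Y_\eta$. Spectra always refer to a small $\eta>0$, so all bounded perturbations are admitted. Throughout we assume the following, in the spirit of Ref. [12].

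(i) The spiral is Archimedean. That is, $U-u_\infty(\theta+\Theta(r))\to0$ uniformly as $r\to\infty$, where $u_\infty$ is nonconstant and $2\pi$-periodic, and $\Theta'\to\kappa\ne0$.

(ii) The wave train $u_\infty(\kappa x_1-\omega t)$ is stable and outgoing. Its Bloch modes $e^{\sigma t+i\xi\cdot x}p_\xi(\kappa x_1-\omega t)$, with $|\xi_1|\le|\kappa|/2$, have $\mathrm{Re}\,\sigma<0$, except for a simple eigenvalue $\sigma=0$ at $\xi=0$. On this branch $\sigma=-ic_g\xi_1+O(|\xi|^2)$ and $\mathrm{Re}\,\sigma\le-d|\xi|^2$ near $\xi=0$, with $c_g,d>0$.

(iii) The eigenvalue $0$ of $L$ is algebraically simple.

By isotropy, (ii) is the same condition in two and in three dimensions. We call the spiral *stable* if the simple eigenvalues $0,\pm i\omega$ are its only ones with $\mathrm{Re}\,\lambda\geq0$.

A helicoidal scroll is a solution $u=W(r,\theta-\Omega t,\zeta)$ that is $2\pi$-periodic in $\zeta=kz+\nu t$. With $q=k^2$, it satisfies
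$$D(\nabla_\perp^2+q\partial_\zeta^2)W+\Omega\partial_\theta W-\nu\partial_\zeta W+f(W)=0. \tag{3}$$
The straight scroll $W=U$, $\Omega=\omega$ solves Eq. (3) for all $q$ and $\nu$. Its linearization is
$$\mathcal L=L+qD\partial_\zeta^2-\nu\partial_\zeta , \tag{4}$$
which acts on the harmonic $e^{in\zeta}$ as $L-n^2qD-in\nu$. We keep the names $X_\eta,Y_\eta$ for functions that also depend on $\zeta$.

We use interior parabolic estimates and the following Schauder estimate [13]. For small $\eta\ge0$ and large $\mathrm{Re}\,\lambda$, the operator $\mathcal L-f'(U)-\lambda$ maps $X_\eta$ bijectively onto $Y_\eta$, and its inverse is bounded into weighted $C^{5/2}$ uniformly in $\lambda$. This inverse is, up to sign, the Laplace transform of the heat semigroup combined with a rigid motion.

Let us first derive two properties of Eq. (1) linearized about the wave train in three dimensions. Put $\varepsilon=c_g\eta/4$.

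(F1) A solution defined for $t\le0$, with $|v|\le Ce^{\eta x_1+\varepsilon|t|}$, vanishes.

Indeed, the weight replaces $\xi_1$ by $\xi_1-i\eta$. On the neutral branch this adds $-\eta[c_g+O(|\xi|+\eta)]$ to $\sigma$, and all other modes are uniformly damped. The whole spectrum therefore lies in $\mathrm{Re}\,\sigma\le-2\varepsilon$. In the frame of the wave train the evolution is an analytic semigroup, so $\sup|e^{-\eta x_1}v|$ decays at a rate larger than $\varepsilon$. Sending the initial time to $-\infty$ gives $v=0$.

(F2) A solution defined for all $t$, with $|v|\le C(1+|x_1|)$, is a constant multiple of $u_\infty'$.

To see this, take the Bloch transform of $v$ as a distribution. Its damped components vanish, again by sending the initial time to $-\infty$. The remainder is supported at $\xi=0$ on the neutral branch, so
$$v=Q(-i\partial_\xi)\big[e^{\sigma t+i\xi\cdot x}p_\xi\big]_{\xi=0}$$
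for a polynomial $Q$. If $Q_n$ is its homogeneous part of highest degree, then $v=Q_n(x_1-c_gt,x_2,z)\,u_\infty'$ plus terms of lower degree. For $n\geq1$ this is unbounded on $x_1=0$, because $c_g\ne0$. Hence $n=0$.

Property (F1) controls the spectrum of $\mathcal L$. Write $\|v\|=\sup e^{-\eta r}|v|$. There are $C$ and $R$ such that, for all $\mathrm{Re}\,\lambda\ge-\varepsilon$,
$$\|v\|\le C\Big(\|(\mathcal L-\lambda)v\|+\sup_{r\le R}|v|\Big). \tag{5}$$
Otherwise there would be $v_n,\lambda_n$ with $\|v_n\|=1$ and $\|(\mathcal L-\lambda_n)v_n\|\to0$, whose norm is almost attained at radii $r_n\to\infty$. Consider the laboratory-frame functions $e^{\lambda_nt-\eta r_n}v_n(r,\theta-\omega t,kz+\nu t)$. Center them at those points, with the $x_1$-axis pointing outward. By (i) and interior estimates, a subsequence converges for $t\le0$ to a nonzero solution that contradicts (F1).

The last term of Eq. (5) is compact. Together with the Schauder estimate, this makes $\mathcal L-\lambda$ semi-Fredholm in the half-plane. Its index is zero, since it is invertible for large real $\lambda$. For large $|\lambda|$ the last term can be absorbed, because the equation $(\mathcal L-\lambda)v=h$ bounds it by $C(\|v\|+\|h\|_{Y_\eta})/|\lambda|$.

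Thus the half-plane contains only finitely many eigenvalues, each of finite multiplicity. Away from them the resolvent is uniformly bounded from $Y_\eta$ into weighted $C^{5/2}$. Ordinary perturbation theory therefore applies to changes of the coefficients that are small in $C^{1/2}$, and no eigenvalue can enter from infinity. A change of $\omega$ is covered by rescaling time. The same conclusions hold for $L-qD$. For large $q$ this operator has no spectrum in the half-plane, because $D>0$.

The choice of $\eta$ does not matter in $\mathrm{Re}\,\lambda\ge0$. The resolvents for two weights agree on the smaller space for large $\lambda$, and so do their meromorphic continuations. Their Laurent coefficients are determined by compactly supported functions, since cutoffs converge in any larger weight. In particular, the eigenfunctions belong to $X_\eta$ for *every* small $\eta>0$. So does the reduced resolvent applied to any $h\in Y_0$.

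We now introduce the stretching
$$r\mapsto r+\Phi(r),\qquad \Phi=0\ \text{ for } r\le1,\qquad \|\Phi\|_Z=\|\Phi'\|_{C^{3/2}}<\infty. \tag{6}$$
Functions in this space $Z$ may grow linearly, which allows a change of wavelength. For small $\Phi$ we put
$$W(r+\Phi(r),\theta,\zeta)=U(r,\theta)+w(r,\theta,\zeta).$$
In Eq. (3) this replaces $\partial_r$ by $(1+\Phi')^{-1}\partial_r$ and $1/r$ by $r^{-1}(1+\Phi/r)^{-1}$. The derivatives $\partial_\theta$ and $\partial_\zeta$ are unchanged.

The new coefficients are smooth functions of the bounded quantities $\Phi'$, $\Phi''$ and $\Phi/r$. Also $U\in X_0$, since $\partial_\theta$ acts on $U$ as a time derivative. Hence the left side of Eq. (3) becomes a smooth map $F(w,\Phi,\Omega,q,\nu)$ from an open subset of $X_0\times Z\times\mathbb R^3$ into $Y_0$. At the straight scroll, its derivative with respect to $(w,\Phi)$ is $\mathcal L(w-\Phi\partial_rU)$.

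The key step is to show that a stretching absorbs all the growth caused by a bounded force [14]. Let $v$ grow more slowly than every exponential in $r$. Fix a smooth bump function $J\ge0$ supported in $[-1,1]$, and define for large $\rho$
$$c(\rho)=\frac{\int J(r-\rho)\,v\cdot\partial_\theta U\,dr\,d\theta\, d\zeta}{\int J(r-\rho)\,|\partial_\theta U|^2\,dr\,d\theta\, d\zeta},\qquad M(\rho)=\sup_{|r-\rho|\le1}|v-c(\rho)\partial_\theta U|.$$
Here $c$ is the local phase shift, and $M$ measures the rest of $v$. The denominator is bounded below by (i). Subtracting a constant multiple of $\partial_\theta U$ from $v$ changes $c$ by a constant, so each derivative of $c$ is $O(M(\rho))$. We claim that, for $j\ge 0$,
$$\mathcal Lv=O(r^{-j})\quad\Longrightarrow\quad M(\rho)=O(\rho^{-j}). \tag{7}$$

Suppose that $\rho^jM$ is unbounded. Take $\eta_n\downarrow0$, and let $\rho_n$ maximize $\rho^je^{-\eta_n\rho}M(\rho)$. Then $\rho_n\to\infty$, $\rho_n^jM(\rho_n)\to\infty$, and
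$$M(\rho)/M(\rho_n)\le(\rho_n/\rho)^je^{\eta_n(\rho-\rho_n)}.$$
Put $v_n=[v-c(\rho_n)\partial_\theta U]/M(\rho_n)$. For bounded $r-\rho_n$ we have $\mathcal Lv_n\to0$, and the bound on $c'$ gives $\limsup|v_n|\le C(1+|r-\rho_n|)$.

Pass to the laboratory frame, centered at a point of the shell $|r-\rho_n|\le1$ where $|v_n|=1$. By (F2), a subsequence converges to a nonzero multiple of $u_\infty'$. But $v_n$ is orthogonal to $\partial_\theta U$ with the weight $J$. Along one ray, one period in $t$ and one in $z$ cover all values of $\theta$ and $\zeta$. The orthogonality is thus an integral over a fixed compact set, and it passes to the limit. This contradiction proves Eq. (7).

We apply Eq. (7) twice. Differentiating the equation for $U$ gives
$$L\partial_rU=D(r^{-2}\partial_rU+2r^{-3}\partial_\theta^2U)=O(r^{-2}).$$
For $v=\partial_rU$ we have $c\to\kappa$ by (i), while $M$ and $c'$ are $O(\rho^{-2})$. Therefore $\partial_rU-\kappa\partial_\theta U=O(1/r)$.

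Next let $\mathcal Lv=h\in Y_0$. Now $M$ and the derivatives of $c$ are bounded, and $c=O(r)$. Take $\Phi=-c/\kappa$, with a fixed cutoff near the core, so that $\Phi\in Z$. For large $r$,
$$w:=v+\Phi\partial_rU=(v-c\,\partial_\theta U)-\frac c\kappa(\partial_rU-\kappa\partial_\theta U),$$
which is bounded. Also $\mathcal Lw=h+\mathcal L(\Phi\partial_rU)$ lies in $Y_0$, because the last term is a derivative of $F$. The Schauder estimate then yields
$$v=w-\Phi\partial_rU,\qquad w\in X_0,\quad\Phi\in Z, \tag{8}$$
with $w$ and $\Phi$ linear in $v$.

We can now construct the helices. Call $q_c>0$ a *nondegenerate neutral value* if three conditions hold:

- $L-q_cD$ has a simple eigenvalue $\lambda(q_c)=i\nu_c$ on the imaginary axis.
- $\mathrm{Re}\,\lambda'\neq0$, where $\lambda'=d\lambda/dq$ at $q_c$.
- For $n\geq2$, $in\nu_c$ is not an eigenvalue of $L-n^2q_cD$.

The last condition is automatic at the largest neutral value. Let $\phi$ be the eigenfunction and $\psi$ the adjoint one, with $\langle\psi,\phi\rangle=1$. Then $\lambda'=-\langle\psi,D\phi\rangle$.

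From now on $\mathcal L$ is taken at $(q_c,\nu_c)$. Its zero eigenvalue is semisimple, with eigenfunctions $\partial_\theta U$, $u_1=\phi e^{i\zeta}+\mathrm{c.c.}$ and $\partial_\zeta u_1$. For $v=u_1$ the phase $c$ vanishes, so Eq. (8) gives $u_1\in X_0$. Let $\Pi$ be the spectral projection onto these three modes.

For $h\in Y_0$ with $\Pi h=0$, solve $\mathcal Lv=h$ with $\Pi v=0$, and let $(w_h,\Phi_h)$ be given by Eq. (8). The map $h\mapsto(w_h,\Phi_h)$ is bounded by the closed graph theorem. Following Crandall and Rabinowitz [15], we consider
$$a^{-1}F\big(a(u_1+w_h),\,a\Phi_h,\,\omega+a\Omega_1,\,q,\,\nu\big)=0. \tag{9}$$
The left side extends smoothly to $a=0$, where it vanishes for $(h,\Omega_1,q,\nu)=(0,0,q_c,\nu_c)$. Its derivative in these four unknowns is
$$(h,\Omega_1,q_1,\nu_1)\mapsto h+\Omega_1\partial_\theta U+q_1D\partial_\zeta^2u_1-\nu_1\partial_\zeta u_1 .$$
Under $\Pi$ this has the components $\Omega_1$ and $q_1\lambda'-i\nu_1$. Since $\mathrm{Re}\,\lambda'\ne0$, the derivative is an isomorphism onto $Y_0$. The implicit function theorem solves Eq. (9) for all small $a$.

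Undoing the stretching introduces only powers of $r$ into the Taylor expansion in $a$. Its coefficients can therefore be computed from Eq. (3) in the weighted spaces. At second order only the harmonics $0,\pm2$ are forced, so $q$ and $\nu$ have no terms linear in $a$. We obtain
$$\begin{aligned}W&=U+au_1+a^2\big[w_0+(w_2e^{2i\zeta}+\mathrm{c.c.})\big]+O(a^3),\\ (\Omega,q,\nu)&=(\omega,q_c,\nu_c)+a^2(\Omega_2,q_2,\nu_2)+O(a^3),\end{aligned} \tag{10}$$
where, with all derivatives of $f$ evaluated at $U$,
$$Lw_0+\Omega_2\partial_\theta U=-f''(\phi,\bar\phi),\qquad(2i\nu_c-L+4q_cD)w_2=\tfrac12f''(\phi,\phi), \tag{11}$$
and $\Pi w_0=0$. Solvability at third order gives $q_2\lambda'-i\nu_2=\beta$, with
$$\beta=-\big\langle\psi,\ f''(\phi,w_0)+\Omega_2\partial_\theta\phi+f''(\bar\phi,w_2)+\tfrac12f'''(\phi,\phi,\bar\phi)\big\rangle . \tag{12}$$
We have proved the first result.

**(A)** *At every nondegenerate neutral value, a smooth family (10) of bounded helicoidal solutions of Eq. (1) on $\mathbb R^3$ branches from the straight scroll. After a radial stretching of slope $O(a^2)$, they equal $U+au_1+O(a^2)$ uniformly in space. Their wavenumber satisfies $k^2-q_c=a^2\,\mathrm{Re}\,\beta/\mathrm{Re}\,\lambda'+O(a^3)$.*

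To see the shape, define the filament as the level curve $W=U(x_*)$ near a point $x_*$ where the matrix $\nabla U$ is invertible. In the rotating frame it is
$$x=x_*-a\big[(\nabla U)^{-1}\phi(x_*)\,e^{i(kz+\nu t)}+\mathrm{c.c.}\big]+O(a^2). \tag{13}$$
This is a traveling helix with an elliptical cross-section, which becomes circular as $\phi\to T$. Reflection in $z$ gives the other handedness.

Let us turn to stability in a periodic layer containing $N$ turns. Perturbations then have period $2\pi N$ in $\zeta$, which changes nothing in the estimates above. We call the bifurcation *primary* if the following conditions hold:

- The spiral is stable.
- The eigenvalues $\pm i\nu_c$, at $n=N$, are the only ones with $\mathrm{Re}\,\lambda\ge0$ among the operators $L-(n/N)^2q_cD$, $n\geq1$.
- $2\nu_c\ne0,\pm\omega$.

The neutral eigenvalues of $\mathcal L$ are then the triple $0$ and the simple $\pm i\omega$ and $\pm2i\nu_c$. In stretched coordinates, the linearization $\mathcal L_a$ about the helix is a smooth perturbation of $\mathcal L$. Hence only these seven eigenvalues can become unstable. Translation symmetry fixes two of them at $\pm i\Omega$. Two more stay at zero, with eigenfunctions $\partial_\theta W$ and $a^{-1}\partial_\zeta W$.

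Let $\lambda_1$ be the third eigenvalue near zero. Let $\ell_a$ be the corresponding left eigenvector that annihilates the two symmetry modes. We normalize it so that its limit as $a\to0$ is $\mathrm{Re}\langle\psi,\cdot\rangle$, applied to the first harmonic. Differentiating Eq. (3) in $a$ gives
$$\mathcal L_a\partial_aW=-\Omega'\partial_\theta W+\nu'\partial_\zeta W-q'D\partial_\zeta^2W.$$
We apply $\ell_a$ and use $\ell_a(\partial_aW)\to1$. The result is
$$\lambda_1=-2a^2q_2\,\mathrm{Re}\,\lambda'+o(a^2)=-2a^2\,\mathrm{Re}\,\beta+o(a^2).$$

The eigenvalue $\lambda_2$ near $2i\nu_c$ belongs to the mode $\phi e^{-i\zeta}$ of opposite handedness. The first correction to this mode is $a(w_++w_-e^{-2i\zeta})$, where
$$(2i\nu_c-L)w_+=f''(\phi,\phi),\qquad (L-4q_cD)w_-=-f''(\phi,\bar\phi). \tag{14}$$
Projecting the next order on $\psi$ gives $\lambda_2=2i\nu_c+a^2(q_2\lambda'+i\nu_2-\beta_\times)+o(a^2)$, with
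$$\beta_\times=-\big\langle\psi,\ f''(\phi,w_0+w_-)+\Omega_2\partial_\theta\phi+f''(\bar\phi,w_+)+f'''(\phi,\phi,\bar\phi)\big\rangle . \tag{15}$$
Thus $\mathrm{Re}\,\lambda_2=a^2\,\mathrm{Re}(\beta-\beta_\times)+o(a^2)$, and we have the second result.

**(B)** *At a primary bifurcation, the helices of small amplitude are spectrally stable if*
$$0<\mathrm{Re}\,\beta<\mathrm{Re}\,\beta_\times . \tag{16}$$
*This means that their spectrum lies strictly in the left half-plane, apart from the four symmetry eigenvalues. They are unstable if either inequality is reversed.*

Condition (16) has the form known for the Hopf bifurcation with $O(2)$ symmetry in finite dimensions [16]. Result (B) shows that it remains valid for a vortex that radiates into an unbounded medium.

So far we have assumed that a neutral wavenumber exists. We now deduce this from planar properties. A *resonant point* [8] is one where $\pm i\omega$ are algebraically double eigenvalues of $L$, and $0$ is the only other eigenvalue with $\mathrm{Re}\,\lambda\ge0$. It is the point of the meander threshold at which inward petals change to outward ones.

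Consider a family of spirals satisfying (i)–(iii) near such a point. We assume that it depends smoothly on the parameters in $X_0\times Z$, that is, after stretching. This is the kind of continuation that the argument for (A) provides when $\zeta$ is omitted. The stretched weight lies between two ordinary weights, so it gives the same neutral and unstable eigenvalues.

Write the meander eigenvalue as $i\omega+\alpha$. For the complex constants below, subscripts $1$ and $2$ denote real and imaginary parts, so the spiral is stable for $\alpha_1<0$. Put $\mu=\delta-1$ and $P=\mathrm{diag}(0,1)$. Then
$$L-qD=(L-\mu qP)-q.$$
For small $\tau$, the two small eigenvalues of $L-i\omega-\tau P$ are those of a $2\times2$ matrix that is analytic in $\tau$. At $\tau=0$ they are $0$ and $\alpha$. The trace is therefore $\alpha+O(\tau)$, and the determinant has the form $-\tau[m+O(\tau)]$. This defines a planar constant $m$. At a resonant point with $(L-i\omega)T_1=T$ and adjoint eigenfunction $\psi_*$, it equals $-\langle\psi_*,PT\rangle/\langle\psi_*,T_1\rangle$.

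It follows that $s=\lambda-i\omega$ obeys the exact equation
$$\begin{gathered}s^2-A(q)s-qB(q)=0,\\ A=\alpha-2q+O(\mu q),\qquad B=g-q+O(\mu q),\qquad g=\alpha+\mu m,\end{gathered} \tag{17}$$
with remainders analytic in $q$. For $\alpha\ne0$ the translation branch is $s=-\gamma q+O(q^2)$, where $\gamma=g/\alpha$, so $\gamma_1$ is the line tension. The model of Ref. [5] amounts to taking $A$ and $B$ constant. That of Ref. [7] adds a linear term to $A$.

Expressing the sum and product of the roots $s_\pm$ through their real and imaginary parts gives
$$\mathrm{Re}\,s_+\,\mathrm{Re}\,s_-\,|s_++\bar s_-|^2=qH(q),\qquad H=-A_1\,\mathrm{Re}(A\bar B)-qB_2^2 . \tag{18}$$
Thus $H<0$ implies instability. If $A_1<0$, then $H>0$ implies that both roots are damped, and a simple positive zero of $H$ is a transversal crossing of one simple root. We also have $H(0)=-\alpha_1|\alpha|^2\gamma_1$.

Suppose first that $g_2=\mu m_2\neq0$ at the resonant point. There $H=-qg_2^2+O(q^2)$, so $H$ is negative at some fixed small $q$. By continuity it stays negative at this $q$ for all nearby parameters.

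If in addition $\alpha_1<0$ and $\gamma_1>0$, then $H(0)>0$ and $H'=-g_2^2+O(|\alpha|+q)$. Hence $H$ has a simple zero at
$$q_c=\frac{|\alpha_1|\,|\alpha|^2\gamma_1}{g_2^2}\,\big[1+O(|\alpha|)\big]. \tag{19}$$
Since $|\alpha|^2\gamma_1=\mathrm{Re}(\alpha\bar g)$, we have $q_c=O(|\alpha_1\alpha|)$. Consequently $A_1(q_c)<0$, and $\nu_c$ is close to $\omega$.

It remains to exclude the harmonics. The eigenvalues of $L-qD$ with $\mathrm{Re}\,\lambda\ge0$ are bounded uniformly in $q$, so only a bounded range of $n$ matters. For these, $n^2q_c\to0$ and $in\nu_c\to in\omega$ as the resonant point is approached. For $n\ge2$ the limit is not an eigenvalue. Result (A) therefore applies.

**(C)** *Let $\delta\ne1$ and $m_2\ne0$ at a resonant point. Then the straight scroll is unstable in a full neighborhood of that point. Wherever in this neighborhood the spiral is stable and the tension is positive, exact helicoidal solutions branch off at the wavenumber given by Eq. (19).*

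These helices arise at the long-wave edge of the band, where shorter waves are already unstable. Stable helices must be sought at the short-wave edge, which becomes accessible when $\delta$ is close to $1$.

Suppose, then, that a resonant point occurs at $\delta=1$, with $m_1m_2\ne0$, and that $\alpha_1,\alpha_2,\mu$ can be used as independent parameters. Take $\mu$ small and $\alpha=O(\mu)$, and put $G=\mu m=\alpha(\gamma-1)$. Dropping the remainders in Eq. (17) gives
$$\lambda(k)-i\omega=-k^2+\frac\alpha2\pm\sqrt{\frac{\alpha^2}4+\alpha(\gamma-1)k^2}. \tag{20}$$
This involves the same two planar constants as the formula $\alpha/2+\sqrt{\alpha^2/4+\alpha\gamma k^2}$ of Ref. [5], up to the choice of orientation. Unlike that formula, it contains the short-wave cutoff.

There are no other unstable modes. At $\mu=0$ the spectrum is simply shifted by $-q$ [9]. By continuity, only small $q$ and eigenvalues near $0,\pm i\omega$ can matter. The rotation branch is $-q[1+O(\mu)]$. The roots of Eq. (17) satisfy $|s+q|\le C(|\alpha|+\sqrt{|\mu|q})$, so they are damped for $q\ge K|\mu|$, with $K$ a large constant.

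On the remaining interval $0\le q\le K|\mu|$,
$$H=(2q-\alpha_1)^2(q-g_1)+\alpha_2g_2(2q-\alpha_1)-g_2^2q+O(\mu^4). \tag{21}$$
Each derivative in $q$ or $\alpha$ lowers the order of the remainder by one. On the meander threshold $\alpha_1=0$ we have $H(0)=0$ exactly, and
$$H/q=4q^2-4G_1q+\alpha_2^2-G_2^2+O(\mu^3).$$
To leading order, the instability therefore extends past the meander threshold along the segment $|\alpha_2|<|G|$ if $G_1>0$, and along $|\alpha_2|<|G_2|$ if $G_1<0$. It occurs for either sign of $\delta-1$.

Now fix a small $\mu$ of the sign that makes $G_1<0$. For $\alpha_1\le0$ and $q>0$ we have $A_1<0$ and
$$H''=24q-8G_1-16\alpha_1+O(\mu^2)>0.$$
On the threshold, $H'(0)$ changes sign at a point $\alpha^*=iG_2[1+O(\mu)]$. The tension there is $\gamma_1=2+O(\mu)$, and convexity gives $H>0$ for $q>0$.

Move $\alpha_2$ from this point toward zero by a small distance $\Delta$. Then $H$ acquires a negative minimum. Next decrease $\alpha_1$ from zero. The value $H(0)$ grows in proportion to $|\alpha_1|$, while $H'(0)=O(\Delta+|\alpha_1|)$. Since
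$$\min H\ge H(0)-\frac{H'(0)^2}{2\min H''},$$
the minimum first returns to zero at some $\alpha_1^c<0$ with $\alpha_1^c=O(\Delta^2)$.

For $\alpha_1^c<\alpha_1<0$ the spiral is stable, and the scroll is unstable exactly between two simple zeros $0<q_-<q_+=O(\Delta)$ of $H$. These zeros merge at a positive value as $\alpha_1\to\alpha_1^c$. For any $N$ we can thus arrange $(1-1/N)^2q_+<q_-$. All other admissible wavenumbers are then damped, and $\nu_c$ is close to $\omega$. So $q_c=q_+$ is nondegenerate, and the bifurcation is primary for $N$ turns.

Finally we evaluate condition (16) as $\Delta\to0$. Equations (11) and (12) are regular in this limit. Hence $\beta$ tends to $\beta^*$, the Landau coefficient of planar meander at $\alpha^*$, and $w_+-2w_2\to0$.

The equation for $w_-$ is singular, because $L$ has the rotation mode. Write
$$w_-=-\frac{b}{4q_c}\,\partial_\theta U+\tilde w,\qquad\langle\psi_0,\tilde w\rangle=0,$$
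where $\psi_0$ is the adjoint rotation mode, with $\langle\psi_0,\partial_\theta U\rangle=1$. Equations (11) and (14) give
$$bD\partial_\theta U+(L-4q_cD)\tilde w=Lw_0+\Omega_2\partial_\theta U .$$
This problem for $(b,\tilde w)$ is invertible at $q_c=0$, since $d_0=\langle\psi_0,D\partial_\theta U\rangle=1+O(\mu)$. Therefore $\tilde w\to w_0+\Omega_2y$, where $Ly=(1-D/d_0)\partial_\theta U$ and $\langle\psi_0,y\rangle=0$.

The divergent part of $w_-$ does not contribute to Eq. (15). Indeed, differentiating the equation for $\phi$ in $\theta$ gives $\langle\psi,f''(\phi,\partial_\theta U)\rangle=0$ exactly. Comparing Eqs. (12) and (15), we find
$$\beta_\times\to2\beta^*+\chi,\qquad \chi=\Omega_2\big\langle\psi,\ \partial_\theta\phi-f''(\phi,y)\big\rangle , \tag{22}$$
where $\chi$ is computed from the planar spiral at $\alpha^*$. The term $\chi$ corrects the usual factor of two between cross-coupling and self-coupling. It arises because a standing modulation makes the rotation frequency depend on $z$, and so twists the scroll. Results (A) and (B) now give the last result.

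**(D)** *Let a resonant point occur at $\delta=1$ as above, and let $\delta-1$ be small with $(\delta-1)m_1<0$. For every $N$ there is a nonempty open set of values of $\alpha$, arbitrarily close to $\alpha^*$, in which the spiral is stable, the tension is positive, and helices with $N$ turns bifurcate at the short-wave edge of the unstable band. These helices lie inside the band and are spectrally stable if the planar coefficients satisfy*
$$\mathrm{Re}\,\beta^*>0,\qquad\mathrm{Re}(\beta^*+\chi)>0. \tag{23}$$
*They are unstable if either quantity is negative.*

The first inequality says that planar meander is supercritical. The second says that the induced twist does not reverse the preference for a traveling helix over a standing zigzag. In the simulations of Ref. [6], made at $\delta=0$, the bifurcation was supercritical and zigzags turned into helices. This is the behavior that Eq. (16) describes.

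In conclusion, we have constructed helicoidal scrolls as exact solutions in an unbounded medium and found their stability criterion. Near resonance, their existence beyond the meander threshold follows from planar properties alone, and for nearly equal diffusion so does their stability.

The results are conditional on the stated planar hypotheses. We have not verified these, or evaluated $m$, $\beta^*$ and $\chi$, for particular kinetics. The proofs require $\delta>0$, and the stability we establish is spectral, in the weighted norm, for finitely many turns. Nonlinear stability, sideband stability of an infinite filament, and imposed twist remain to be treated.

---

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] A. T. Winfree, Science **266**, 1003 (1994).

[3] J. P. Keener, Physica D **31**, 269 (1988).

[4] V. N. Biktashev, A. V. Holden, and H. Zhang, Phil. Trans. R. Soc. Lond. A **347**, 611 (1994).

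[5] I. Aranson and I. Mitkov, Phys. Rev. E **58**, 4556 (1998); patt-sol/9809005.

[6] H. Henry and V. Hakim, Phys. Rev. Lett. **85**, 5328 (2000); Phys. Rev. E **65**, 046235 (2002).

[7] H. Henry, Phys. Rev. E **70**, 026204 (2004); cond-mat/0401588. The divergence of the drift coefficient $\gamma$ at resonance is noted there.

[8] D. Barkley, Phys. Rev. Lett. **72**, 164 (1994).

[9] Z. Qu, F. Xie, and A. Garfinkel, Phys. Rev. Lett. **83**, 2668 (1999); patt-sol/9909004.

[10] B. Echebarria, V. Hakim, and H. Henry, Phys. Rev. Lett. **96**, 098301 (2006); H. Dierckx, H. Verschelde, Ö. Selsil, and V. N. Biktashev, Phys. Rev. Lett. **109**, 174102 (2012).

[11] B. Sandstede, A. Scheel, and C. Wulff, J. Differential Equations **141**, 122 (1997).

[12] B. Sandstede and A. Scheel, *Spiral waves: linear and nonlinear theory*, Mem. Amer. Math. Soc. **285** (2023); arXiv:2002.10352. The weighted Fredholm theory of the planar operator $L$ is due to these authors, who obtained it by spatial dynamics.

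[13] G. Da Prato and A. Lunardi, J. Funct. Anal. **131**, 94 (1995). Their interpolation argument uses only the smoothing bounds of the semigroup, so it is uniform in $\mathrm{Im}\,\lambda$. A radial weight adds only bounded terms of lower order.

[14] Absorbing a phase into the coordinates is a standard device for wave trains; see A. Doelman, B. Sandstede, A. Scheel, and G. Schneider, Mem. Amer. Math. Soc. **199** (2009). Deriving an estimate from a Liouville property is a standard method in elliptic theory; see L. Simon, Calc. Var. **5**, 391 (1997).

[15] M. G. Crandall and P. H. Rabinowitz, Arch. Rational Mech. Anal. **52**, 161 (1973); **67**, 53 (1977). Our computation of $\lambda_1$ also follows their method.

[16] M. Golubitsky, I. Stewart, and D. G. Schaeffer, *Singularities and Groups in Bifurcation Theory*, Vol. II (Springer, New York, 1988).
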